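\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Div}{div}

\title[On Landau--Ginzburg models of index one coverings]
{On Landau--Ginzburg models of index one coverings as anticanonical pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Przyjalkowski's theorem that Givental's Laurent
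polynomial for an index one Fano covering of a projective space is a toric
Landau--Ginzburg model, and that it has a singular log Calabi--Yau
compactification with the predicted number of components over infinity.
One substitution presents the polynomial as an anticanonical pencil on the
hypersurface $x_0z=(x_0+\ldots+x_n)^a$. The compactification is a blow up of
this hypersurface, so no divisor has to be contracted.
\end{abstract}

\maketitle

\section{Introduction and setup}

Mirror symmetry is expected to match a smooth complex Fano variety $X$ of
dimension $n$ with a pencil of Calabi--Yau varieties. Usually one first finds
an open piece of the pencil, in the form of a Laurent polynomial
$f\colon(\CC^*)^n\to\CC$, and then has to compactify it. We begin with the
properties required of $f$, following~\cite{Prz13} and~\cite{Prz22}.

Write $[f]$ for the constant term of $f$. Let
$$
G_X(t)=1+\sum_{\beta}\langle\tau_{-K_X\cdot\beta-2}\,[\mathrm{pt}]\rangle_\beta\,
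t^{-K_X\cdot\beta}
$$
be the quantum period of $X$; its coefficients are genus $0$ Gromov--Witten
invariants, and $\beta$ runs over curve classes with $-K_X\cdot\beta\ge 2$.

\begin{definition}
\label{definition:weak}
The polynomial $f$ is a \emph{weak Landau--Ginzburg model} for $X$ if
$\sum_{k\ge 0}[f^k]\,t^k/k!=e^{[f]t}\,G_X(t)$.
\end{definition}

The exponential factor expresses the usual convention that $f$ is considered
up to an additive constant.

\begin{definition}
\label{definition:compactification}
A \emph{singular log Calabi--Yau compactification} of $f$ is a normal
variety~$Z$ containing $(\CC^*)^n$ as an open subset, with a proper morphism
$u\colon Z\to\PP^1$ extending $f$, such that $Y=Z\setminus u^{-1}(\infty)$ is
smooth and $-K_Z\sim u^*(\infty)$.
\end{definition}

In this situation $Y$ is smooth, is proper over $\CC$, and has $K_Y\sim 0$.
Such an extension of $f$ is called a \emph{Calabi--Yau compactification}.

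\begin{definition}
\label{definition:toric}
A weak Landau--Ginzburg model $f$ for $X$ is \emph{toric} if it has a
Calabi--Yau compactification and satisfies the \emph{toric condition}:
$X$ degenerates to a toric variety for which the convex hull of the primitive
ray generators is the Newton polytope of $f$.
\end{definition}

The fiber over infinity should remember the anticanonical system of $X$.

\begin{conjecture}[{\cite{ChP22}, \cite{Prz22}}]
\label{conjecture:components}
For a singular log Calabi--Yau compactification $(Z,u)$ of a toric
Landau--Ginzburg model for $X$, the number of irreducible components
of~$u^{-1}(\infty)$ is $h^0(\cO_X(-K_X))-1$.
\end{conjecture}

We are concerned with the following varieties. Fix integers $a\ge2$ and
$d\ge1$ with
$$
n=(a-1)d\ge 2.
$$
By an \emph{index one covering} we mean a smooth hypersurface $X$ of degree
$ad$ in $\PP(1^{n+1},d)$ that misses the point $(0:\ldots:0:1)$. Projection
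from this point is an $a$-to-$1$ map $X\to\PP^n$, and $-K_X\sim\cO_X(1)$ by
adjunction. All smooth cyclic coverings of degree $a$ branched in a divisor of
degree $ad$ are of this form. Givental's construction attaches to $X$ the
polynomial
$$
f_X=\frac{(1+x_1+\ldots+x_n)^{ad}}{x_1\cdots x_n}.
$$
The quantum period of $X$ is known from Givental's mirror theorem~\cite{Gi98}.

\begin{theorem}[{\cite[Proposition D.9]{CCGK16}, see also \cite[Theorem 1.1]{Prz07}}]
\label{theorem:Givental}
For an index one covering $X$ and $c=(ad)!/d!$ one has
$$
G_X(t)=e^{-ct}\sum_{k\ge0}\frac{(adk)!}{(k!)^{n+1}(dk)!}\,t^k.
$$
\end{theorem}

For many polynomials with reflexive Newton polytope, compactifications are
obtained by blowing up the base locus of an anticanonical pencil on a toric
variety, see~\cite{Prz17}, \cite{Prz18}, and~\cite[\S3]{DHKOP23}. The Newton
polytope of $f_X$ is not reflexive for $d>1$. Przyjalkowski overcame this and
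proved in~\cite[Theorem 3.1]{Prz22} the following result, which we reprove.

\begin{theorem}[see Theorem~\ref{theorem:coverings}]
\label{theorem:main}
For every index one covering $X$, the polynomial~$f_X$ is a toric
Landau--Ginzburg model, and it has a singular log Calabi--Yau compactification
satisfying Conjecture~\ref{conjecture:components}.
\end{theorem}

The only earlier proof known to us is the original one; it is outlined
in~\cite{KP22} and is the one referred to in~\cite{PSh26}. It starts from the
dual polytope, which leads to a pencil on $\PP^n$ that is not anticanonical,
because a hyperplane enters the fiber over infinity with multiplicity $d$. One
makes $a$ blow ups while following the multiplicities of the pencil, passes to
a different toric structure, computes the fan, contracts the multiple
hyperplane, and descends the pencil. The procedure of~\cite{Prz17} is then
invoked.

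Our proof rests on the identity
\begin{equation}
\label{equation:key}
\frac{h^{ad}}{x_0^d\,x_1\cdots x_n}=\frac{z^d}{x_1\cdots x_n},
\qquad\text{where}\quad h=x_0+\ldots+x_n,\quad z=\frac{h^a}{x_0}.
\end{equation}
Its left side is $f_X$ in homogeneous coordinates. If $z$ is taken as a new
coordinate, the multiple hyperplane never appears: on the hypersurface
$x_0z=h^a$ the polar divisor of $f_X$ is reduced, is anticanonical by
adjunction, and already has the predicted number of components. Thus
everything up to and including the contraction is replaced by one equation and
the classical resolution of the surface singularity $A_{a-1}$. Apart from
textbook facts we quote only Theorem~\ref{theorem:Givental}, which is needed,
as in~\cite{Prz22}, solely to check Definition~\ref{definition:weak}.

The other ingredients are not new, although we prove them in full. The blow ups
in Section~\ref{section:pencils} are those of~\cite{Prz17}, and the toric
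degeneration in Section~\ref{section:coverings} is that of~\cite{ILP13}. The
closest precedent for~\eqref{equation:key} is the change of variables
in~\cite{Prz13} that turns the mirror of the sextic double solid into a pencil
of quartics, see Example~\ref{example:sextic}. Similar binomial equations
describe mirrors of weighted projective spaces in~\cite[\S5]{dGM08}.
Section~\ref{section:other}, which is not needed for
Theorem~\ref{theorem:main}, explains how the number of components depends on
the compactification.

\section{Anticanonical pencils}
\label{section:pencils}

We call a divisor \emph{snc} on an open set if this set is smooth and the
support of the divisor has simple normal crossings there.

\begin{lemma}[{cf.~\cite{Prz17}}]
\label{lemma:pencil}
Let $f$ be a non-constant rational function on a normal projective variety $M$,
with divisor of zeros $A$ and divisor of poles $D$. Suppose that $D$ is reduced,
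that $D\sim-K_M$, and that $A+D$ is snc in a neighborhood of $A\cap D$. Then
there is a sequence of blow ups $Z\to M$ with smooth centers lying over
$A\cap D$ such that $f$ becomes a morphism $u\colon Z\to\PP^1$, the fiber
$u^*(\infty)$ is the proper transform of $D$, and $-K_Z\sim u^*(\infty)$.
\end{lemma}

\begin{proof}
Suppose that a component $D_j$ of $D$ meets $A$, and let $C$ be an irreducible
component of $A\cap D_j$. By the snc assumption, $C$ is smooth of codimension
$2$ and lies in exactly one component of $A$ and one component of $D$. Let
$\pi\colon M'\to M$ be the blow up of~$C$, with exceptional divisor $E$. Then
$D'=\pi^*D-E$ is the proper transform of $D$, and $A'=\pi^*A-E$ is effective and
has no common component with $D'$. So $A'$ and $D'$ are the divisors of zeros
and poles of $f$ on $M'$. Since $K_{M'}=\pi^*K_M+E$, we have $D'\sim-K_{M'}$.
Blowing up a stratum preserves simple normal crossings, so all the assumptions
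hold on~$M'$.

As $C$ is a Cartier divisor on $D_j$, the proper transform $D_j'$ is isomorphic
to $D_j$, and
$$
A'|_{D_j'}=A|_{D_j}-C.
$$
The sum of the coefficients of this effective divisor has dropped by one. Hence
finitely many steps separate $D_j$ from the zeros of $f$. Further centers lie
in the zeros, so they do not affect~$D_j$. Treating the components of $D$ in
turn, we make the zeros and the poles of $f$ disjoint, and then $f$ is a
morphism to $\PP^1$.
\end{proof}

The smallest case with $d>1$ shows how the lemma will be used.

\begin{example}
\label{example:del Pezzo}
Let $a=d=2$, so that $X$ is a del Pezzo surface of degree $2$. On the quadric
cone $\{x_0z=(x_0+x_1+x_2)^2\}\subset\PP^3$ we have $f_X=z^2/(x_1x_2)$. The poles
are two smooth conics that miss the vertex, and their sum is anticanonical. On
the resolution $\mathbb F_2$ of the cone the divisor of zeros is $4F+2e$, where
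$F$ is a ruling and $e$ is the negative section. Lemma~\ref{lemma:pencil} makes
four blow ups on each conic. The result is an elliptic surface whose fiber over
infinity consists of two $(-2)$-curves.
\end{example}

\section{Index one coverings of projective spaces}
\label{section:coverings}

Let $X\subset\PP(1^{n+1},d)$ be an index one covering. Recall that
$n=(a-1)d$, so $ad=n+d$.

\begin{theorem}
\label{theorem:coverings}
The polynomial $f_X$ has a projective singular log Calabi--Yau
compactification $(Z,u)$ whose fiber over infinity is reduced and has
$h^0(\cO_X(-K_X))-1$ irreducible components. If $a=2$ or $d=1$, then $Z$ is
smooth; otherwise it has one singular point, of type
$\frac{1}{a-1}(1,\ldots,1)$. Moreover, $f_X$ is a toric Landau--Ginzburg model
for~$X$.
\end{theorem}

\begin{proof}
Put $h=x_0+\ldots+x_n$. If $d=1$, then $f_X=h^{n+1}/(x_0\cdots x_n)$ on $\PP^n$.
The $n+2$ hyperplanes involved are in general position, so
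Lemma~\ref{lemma:pencil} gives a smooth compactification with $n+1$ components
over infinity. In the next two steps we assume that $d\ge2$.

\smallskip
\emph{The hypersurface.} Let $z$ be a coordinate of weight $a-1$, and put
$$
V=\{x_0z=h^a\}\subset\PP(1^{n+1},a-1),\qquad P=(0:\ldots:0:1)\in V.
$$
Let $S\subset\Aff^3$ be the surface with the same equation in independent
variables $x_0,z,h$; it has a Du Val singularity of type $A_{a-1}$. The affine
cone over $V$ is $S\times\Aff^{n-1}$, so $V$ is a normal variety. For
$1\le i\le n$ the cone over $D_i=V\cap\{x_i=0\}$ is $S\times\Aff^{n-2}$, so
$D_i$ is a prime divisor. The chart $x_0=1$ of $V$ is $\Aff^n$ with coordinates
$x_1,\ldots,x_n$, and $z=h^a$ on it. Thus $V$ contains the torus $(\CC^*)^n$, and
$$
f_X=\frac{z^d}{x_1\cdots x_n}
$$
has divisor of zeros $A=d\Div(z)$ and reduced divisor of poles
$D=D_1+\ldots+D_n$. The ambient space is smooth outside $P$, and adjunction
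gives
$$
-K_V\sim\cO_V\big((n+1)+(a-1)-a\big)=\cO_V(n)\sim D.
$$

\smallskip
\emph{The compactification.} A point of $V$ with $x_0=0$ satisfies
$x_1+\ldots+x_n=0$. So either it is $P$, or at least two of its coordinates
$x_1,\ldots,x_n$ are non-zero. Hence there are three local pictures.
\begin{itemize}
\item[(i)] The point $P$ lies on $D$ and not on $A$. Its neighborhood $z\ne0$ is
the quotient of $\{x_0=h^a\}\cong\Aff^n$, with coordinates $h,x_2,\ldots,x_n$,
by the scalar action of the roots of unity of degree $a-1$. So $P$ has type
$\frac1{a-1}(1,\ldots,1)$.
\item[(ii)] On the chart $x_0=1$ the divisor $A+D$ is supported on the
coordinate hyperplanes and on $\{1+x_1+\ldots+x_n=0\}$, so it is snc.
\item[(iii)] Where, say, $x_{n-1}x_n\ne0$, set $x_n=1$ and use $h$ as a
coordinate in place of $x_{n-1}$. This part of $V$ becomes an open subset of
$S\times\Aff^{n-2}$. The divisor $A$ comes from the first factor, and
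$D=\{x_1\cdots x_{n-2}=0\}$ comes from the second one.
\end{itemize}

Recall that repeated blow ups of the singular point give the minimal resolution
$\widetilde S\to S$. It is crepant, and the zeros of $z$ on it are snc. Both
facts are visible in its standard charts (see~\cite[\S2.6]{Fu93}), which are
planes with coordinates $p,q$, indexed by $0\le k<a$, with
$$
h=pq,\qquad x_0=p^{k+1}q^{k},\qquad z=p^{a-k-1}q^{a-k},\qquad
\frac{\mathrm dx_0\wedge \mathrm dh}{x_0}=\mathrm dp\wedge \mathrm dq.
$$
Let $M\to V$ be obtained by blowing up the reduced singular locus, leaving $P$
alone, until no other singularities remain. This changes nothing in~(i)
and~(ii), and replaces $S$ by $\widetilde S$ in~(iii). Therefore the divisor of
poles of $f_X$ on the projective variety $M$ is the proper transform of $D$, it
is anticanonical, and together with the divisor of zeros it is snc on
$M\setminus\{P\}$.

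Since $P\notin A$, Lemma~\ref{lemma:pencil} applies to $M$. It gives
$u\colon Z\to\PP^1$ such that $u^*(\infty)\sim-K_Z$ is reduced and has $n$
components. All the centers of blow ups lie over $\{x_0\cdots x_n=0\}$, so $Z$
contains the torus. The only point where $Z$ can be singular is $P$, and it lies
over infinity. So $(Z,u)$ is a singular log Calabi--Yau compactification.

\smallskip
\emph{The number of components.} The equation of $X$ is monic of degree $a$ in
the last coordinate, so the direct image of $\cO_X$ on $\PP^n$ is
$\bigoplus_{j=0}^{a-1}\cO(-jd)$. Thus
$$
h^0(\cO_X(-K_X))-1=\sum_{j=0}^{a-1}h^0(\cO_{\PP^n}(1-jd))-1,
$$
which is $n+1$ for $d=1$ and $n$ for $d\ge2$. These are the numbers found above.

\smallskip
\emph{The period and the toric condition.} By the multinomial formula,
$$
[f_X^k]=\frac{(adk)!}{(k!)^n(dk)!},
$$
so $f_X$ is a weak Landau--Ginzburg model by Theorem~\ref{theorem:Givental}. It
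has the Calabi--Yau compactification $Z\setminus u^{-1}(\infty)$.

Let $y_0,\ldots,y_{n+1}$ be the coordinates on $\PP(1^{n+1},d)$. As
in~\cite{ILP13}, degenerate $X$ in a pencil of hypersurfaces of degree $ad$ to
$$
T=\{y_1\cdots y_{n+1}=y_0^{ad}\}.
$$
The cone over $T$ is an irreducible hypersurface that is smooth in codimension
one, so $T$ is normal. It is toric, with open orbit $\{y_0\ne0\}$ and basis of
characters $y_1/y_0,\ldots,y_n/y_0$. Its boundary divisors are $\{y_0=y_i=0\}$
for $1\le i\le n+1$. Along the $i$-th of them $y_0$ has order~$1$, the
coordinate $y_i$ has order $ad$, and the other coordinates have order $0$.
Taking the orders of the basic characters, we get the primitive ray generators
$$
ad\,e_i-(1,\ldots,1)\quad(1\le i\le n)\qquad\text{and}\qquad-(1,\ldots,1),
$$
where $e_i$ are the standard basis vectors. These are the vertices of the Newton
polytope of~$f_X$. Hence $f_X$ is a toric Landau--Ginzburg model for $X$.
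\end{proof}

\begin{remark}
The variety $M$ plays the role of the variety $Z'$ that is produced
in~\cite{Prz22} by the contraction. Our contribution is a direct way to it; the
singular point of the final compactification is the same as the one found there.
\end{remark}

\begin{example}
\label{example:sextic}
For double coverings one has $a=2$ and $d=n$. Then $V$ is a quadric of rank $3$
in $\PP^{n+1}$, the variety $M$ is the blow up of its vertex, and the pencil is
$z^n=\lambda x_1\cdots x_n$. For the sextic double solid, that is, for $n=3$,
one has $zx_3=zh-zx_1-zx_2-h^2$ on $V$. So the projection to $\PP^3$ with
coordinates $x_1,x_2,h,z$ takes our pencil to
$$
z^4=\lambda x_1x_2(zh-zx_1-zx_2-h^2).
$$
This is the pencil of quartics of~\cite{Prz13}, in the form given
in~\cite[\S2]{ChP22}.
\end{example}

\section{Other compactifications}
\label{section:other}

Like~\cite{Prz22}, Theorem~\ref{theorem:coverings} verifies
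Conjecture~\ref{conjecture:components} for the compactification it constructs.
The count cannot hold for all compactifications if arbitrary singularities are
allowed: contracting one of the two $(-2)$-curves over infinity in
Example~\ref{example:del Pezzo} gives a surface that satisfies
Definition~\ref{definition:compactification} and has an irreducible fiber over
infinity. It does hold for all terminal ones, by the standard comparison of
minimal models (cf.~\cite[\S3.8]{KM98} and~\cite[\S1]{ChP22}).

\begin{proposition}
Let $X$ be an index one covering. Conjecture~\ref{conjecture:components} holds
for every singular log Calabi--Yau compactification $W$ of $f_X$ with terminal
singularities, projective or not.
\end{proposition}

\begin{proof}
The variety $Z$ of Theorem~\ref{theorem:coverings} is terminal: if it is
singular, then the blow up of $P$ resolves it with discrepancy
$\frac{n}{a-1}-1=d-1>0$. Choose rational $n$-forms $\omega_Z$ and $\omega_W$
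whose divisors on $Z$ and on $W$, respectively, are minus the fibers over
infinity. The discrepancy over $W$ of a divisorial valuation $v$ of the common
function field equals
$$
v(\omega_W)+\max\{0,-v(f_X)\}.
$$
As $W$ is terminal, this number is non-negative, and it vanishes exactly when
$v$ is given by a prime divisor on $W$. The same is true for $Z$ and $\omega_Z$.
Hence $v(\omega_W)\ge v(\omega_Z)$ for all prime divisors on $Z$, so the
function $\omega_W/\omega_Z$ is regular on $Z$ and therefore constant. Thus the
discrepancies over $Z$ and $W$ agree, and the two varieties have the same prime
divisors. On each of them the components over infinity are the prime divisors
with $v(f_X)<0$.
\end{proof}

\end{document}
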